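\documentclass[a4paper,12pt]{iopart}
\usepackage{amssymb}
\renewcommand{\i}{{\rm i}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ab}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\title{A non-perturbative analysis of the hydrino hypothesis in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrinos are hypothetical states of hydrogen with binding energies of 54.4\,eV and more. The case against them has had a gap, since the known upper bounds on the binding energy in the quantised radiation field are either far too large or hold only for unspecified small coupling. We close this gap within non-relativistic quantum electrodynamics. For the physical fine structure constant and an ultraviolet cutoff up to $mc^2$, the binding energy of an electron with spin is proved to lie between 13.60\,eV and 13.91\,eV. In an arbitrary static magnetic field of strength at most $B_0$, with the field of an extended proton added, it stays below $15\,{\rm eV}+\mu_BB_0$. For a spinless electron we bound the effective mass from above at every coupling and cutoff. This answers an open question and excludes hydrinos for cutoffs up to $34\,mc^2$.
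\end{abstract}

\pacs{12.20.Ds, 31.10.+z, 31.30.J-, 03.65.Db}
\maketitle

\section{Introduction}

For more than two decades, certain observations on hydrogen plasmas have been attributed to hydrinos, states of hydrogen bound by $n^2\times13.6$\,eV with $n=2,3,\dots$. Rathke \cite{Rathke} examined the model which proposes these states, found it inconsistent, and recalled that the Schr\"odinger equation does not admit them. He had to leave one possibility open. In quantum field theory, and especially in external fields, an upper bound on the binding energy is hard to obtain. That laboratory conditions produce no deeper state could therefore only be judged likely.

The later debate concerned relativistic wave equations. Naudts \cite{Naudts} pointed to a deeply bound Klein--Gordon solution, which Dombey \cite{Dombey} showed to disappear for an extended nucleus. For the Dirac equation, Ammari and Qiu \cite{AQ} recently proved the conjecture of Esteban, Lewin and S\'er\'e \cite{ELS} that no distribution of the nuclear charge binds more strongly than a point. These results involve neither magnetic fields nor photons.

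With photons, the binding energy $W$ is a small difference of two energies that both contain the self-energy of the electron, which is about 400\,eV for a cutoff at $mc^2$. The closest earlier work is that of Lieb and Loss \cite{LL02}. Their explicit bounds cover any number of particles, but for hydrogen they give about 1\,keV without spin and more than 400\,keV with spin. There are also precise expansions of $W$ in the fine structure constant $\alpha$ \cite{HS,BCVV,BV}. Their error constants are unspecified, so they give no bound at $\alpha=1/137$. The situation for the effective mass is similar. It has been bounded from above for sufficiently small $\alpha$ \cite{BCFS,Chen}. Futakuchi \cite{Fut}, who proved lower bounds for a spinless electron at every $\alpha$, lists an upper bound as an open problem and notes that even finiteness is not known in general.

In this paper we obtain explicit bounds that are strong enough to decide the question. We work in the Pauli--Fierz model, the standard model of non-relativistic quantum electrodynamics. It describes one electron, a fixed nucleus and the quantised field with an ultraviolet cutoff, and it has no pair creation. Our results are lower bounds on the Hamiltonian. They hold regardless of the mechanism by which a hydrino is supposed to be formed.

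We proceed as follows. Section~\ref{model} introduces the model and separates the self-energy by an exact identity. Section~\ref{fields} treats the atom in static fields, with the result (\ref{res1}). In section~\ref{isolated} we determine the binding energy of the isolated atom up to a relative error $3\alpha$, see (\ref{res2}). Section~\ref{all} derives the bound (\ref{res3}) for a spinless electron at every coupling and cutoff. Section~\ref{conc} contains our conclusions.

\section{Aspects of non-relativistic quantum electrodynamics \label{model}}

We use units $\hbar=c=m=1$, where $m$ is the bare mass, absorb the charge into the fields, and put $\ab=\alpha/\pi$. Numerical values refer to $\alpha=1/137.036$ and $mc^2=511$\,keV, so that $\alpha^2/2=13.606$\,eV. An integral without a measure runs over the photon momentum $k$ and the two real polarisation vectors $\eps$. Let $\omega=|k|$, $\hat k=k/\omega$ and $n=\hat k\times\eps$. Let $\chi$ be the indicator function of $\omega\le\Lambda$, and set $g_0=\sqrt\alpha/(2\pi\sqrt\omega)$ and $g=\chi g_0$. With the annihilation operators $a(k)$ and $c(k)=\rme^{\i k\cdot x}a(k)$, the fields at the electron and the field energy are
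\begin{equation}
A=\int g\eps\,(c+c^*),\qquad B=\i\int g\omega n\,(c-c^*),\qquad H_f=\int\omega\,c^*c .
\end{equation}

We allow a static vector potential $A_e\in L^2_{\rm loc}$ with field $B_e={\rm curl}\,A_e$. The nuclear charge may be distributed according to any probability measure $\mu$. With $v=p+A+A_e$ and $V(x)=\alpha\int|x-y|^{-1}\rmd\mu(y)$, the Hamiltonian is
\begin{equation}
H=T+\half\sigma\cdot B_e-V,\qquad T=\half v^2+\half\sigma\cdot B+H_f .
\end{equation}
It is read as a quadratic form on the space $\cD$ spanned by products of a spinor in $C_c^\infty$ and a state of finitely many photons with bounded momenta.

For $A_e=0$ we write $H_0$ for $T$. This operator is self-adjoint on the domain of $p^2+H_f$ for all $\alpha$ and $\Lambda$ \cite{Hir02,HH}, so $\cD$ is a core. It commutes with the total momentum $P=p+P_f$, where $P_f=\int k\,c^*c$. The self-energy and the binding energy are
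\begin{equation}
\Sigma=\inf{\rm spec}\,H_0,\qquad W=\Sigma-\inf_\Psi\av{H} .
\end{equation}
Here and below $\av{\cdot}$ is the expectation value in a normalised $\Psi\in\cD$. For a vector of operators we write $\|G\Psi\|^2=\sum_j\|G_j\Psi\|^2$, and $\Re X=(X+X^*)/2$.

To separate the self-energy we complete squares. This idea is used photon sector by photon sector in \cite{HS}. We need a version that is exact and holds for every $A_e$. Put
\begin{equation}
\fl \Omega=\omega+\half\omega^2,\qquad r=\frac{\omega}{2+\omega},\qquad \phi=\frac g{2+\omega},\qquad S=\sigma\cdot n,\qquad F=-\i\phi S .
\end{equation}
Then $F^*F=\phi^2$ and $\half\sigma\cdot B=2\,\Re\int\Omega F^*c$. We introduce the dressed quantities
\begin{eqnarray}
b=c+F,\qquad \tilde H=\int\omega\,b^*b,\qquad \Gamma_j=g\eps_j+k_jF^*,\qquad G_j=\int\Gamma_j\,c,\nonumber\\
Y_j=\int k_jF^*c,\qquad Q=v-G-G^*=p+A_e-Y-Y^* .
\end{eqnarray}

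From $[c,v_j]=-k_jc+g\eps_j$ and $k\cdot\eps=0$ one finds $\sum_j[G_j,v_j]=\int g^2-\int\omega^2F^*c$. Furthermore,
\begin{equation}
\sum_j[G_j,G_j^*]=K+R,\qquad K=\int(g^2+\omega^2\phi^2),
\label{comm}
\end{equation}
where, with primes referring to a second photon,
\begin{equation}
\fl R=\int\!\!\int k\cdot k'\,\phi\phi'\,[S,S']\,c'^*c=2\sum_{j,l}y_{jl}^*y_{jl}-2Y^*\!\cdot Y,\qquad y_{jl}=\int k_jn_l\,\phi\,c .
\label{R}
\end{equation}
The second form follows from $[S,S']=2n\cdot n'-2S'S$. With $Z=G+G^*$ we have $\half v^2=\half Q^2+\Re v\cdot Z-\half Z^2$, and
\begin{eqnarray*}
\Re v\cdot Z=2\,\Re Q\cdot G+2\,\Re G\cdot G+2G^*\!\cdot G+\Re\sum_j[G_j,v_j],\\
\half Z^2=\Re G\cdot G+G^*\!\cdot G+\half(K+R).
\end{eqnarray*}
When $\half\sigma\cdot B+H_f$ is added, the terms linear in $c$ and $c^*$ combine with $H_f$ to give $\tilde H-\int\omega\phi^2$. We arrive at the identity
\begin{equation}
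T=\Sigma_2+\tilde H+\half Q^2+2\,\Re Q\cdot G+G^*\!\cdot G+\Re G\cdot G-\half R ,
\label{identity}
\end{equation}
in which $\Sigma_2=\half\int g^2-\int\Omega\phi^2$ is the self-energy to second order in the charge.

The last four terms are controlled by $\xi=\av{\tilde H}^{1/2}$ and $q=\|Q\Psi\|$. Summed over polarisations, $\eps_jn_l$ is odd in $k$ and $n_jn_l$ is even. Hence
\begin{equation}
\int h(\omega)\,\eps_jF=0,\qquad \int h(\omega)\,k_jn_lF=0
\label{parity}
\end{equation}
for radial weights $h$, and $c$ may be replaced by $b$ in $G_j$ and $y_{jl}$. For matrix-valued functions $f_j$, Schwarz's inequality gives
\begin{equation}
\sum_j\Big\|\int f_j\,b\,\Psi\Big\|^2\le\|N\|\,\xi^2,\qquad N_{jl}=\int\frac{f_jf_l^*}{\omega},
\label{schwarz}
\end{equation}
where $N$ is a block matrix and $\|N\|\le\sum_j\|N_{jj}\|$. The polarisation sum and angular average of $\Gamma_j\Gamma_l^*$ is
\begin{equation}
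\frac23\,g^2\left[(1+r^2)\,\delta_{jl}+r\,(\sigma_j\sigma_l-\delta_{jl})\right].
\label{average}
\end{equation}
The block matrix $(\sigma_j\sigma_l)$ is non-negative with norm 3, and $4\pi\omega^2g^2=\ab\omega$ for $\omega\le\Lambda$. Thus
\begin{equation}
\fl \|G\Psi\|^2\le\rho\,\xi^2,\qquad \rho=\frac{2\ab}3\int_0^\Lambda(1+r)^2\rmd\omega,\qquad K=2\ab\int_0^\Lambda\omega(1+r^2)\,\rmd\omega .
\label{rho}
\end{equation}

In the same way $\sum\|y_{jl}\Psi\|^2\le\xi^2\int\omega\phi^2$, and $\int\omega\phi^2=2\ab\int_0^\Lambda r^2\rmd\omega\le\rho$. So (\ref{R}) gives $\av R\le2\rho\xi^2$, and (\ref{comm}) gives
\begin{equation}
\|G^*\Psi\|\le\|G\Psi\|+\sqrt K+\sqrt{2\rho}\,\xi .
\label{Gstar}
\end{equation}
We insert these bounds and $|\av{G\cdot G}|\le\|G^*\Psi\|\,\|G\Psi\|$ into (\ref{identity}). Since $1+\sqrt2<3$, the outcome is
\begin{equation}
\av T\ge\Sigma_2+(1-3\rho)\,\xi^2+\half q^2-\sqrt\rho\,\xi\,(2q+\sqrt K).
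\label{basic}
\end{equation}

We also need an upper bound on the lowest energy $E(P)$ of $H_0$ at total momentum $P$. At fixed $P$ one replaces $p$ by $P-P_f$ and $x$ by 0. As trial state take $(1-\int Fa^*)$ applied to the vacuum with either spin. By (\ref{parity}) it is annihilated by $\int g\eps\,a$, and its mean photon momentum vanishes. Its energy is therefore $\half P^2+\half\int g^2-I_1/(1+I_2)$, where
\begin{equation}
\fl I_1=\int\Omega\phi^2=\ab\int_0^\Lambda\omega r\,\rmd\omega,\qquad I_2=\int\phi^2=2\ab\int_0^\Lambda\frac{\omega\,\rmd\omega}{(2+\omega)^2}.
\end{equation}
Consequently
\begin{equation}
E(P)\le\Sigma_2+I_1I_2+\half P^2,\qquad \Sigma\le\Sigma_2+I_1I_2 .
\label{trial}
\end{equation}

\section{Hydrinos in static external fields \label{fields}}

The Zeeman energy $\half|B_e|$ equals the Bohr magneton $\mu_B$ times the field strength. We assume only that
\begin{equation}
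\half|B_e(x)|\le\mu_BB_0+\frac{\kappa}{|x|^2}.
\label{zeeman}
\end{equation}
The first term covers an applied field of any shape. The second covers the magnetic field of the nucleus. For example, a uniformly magnetised proton of radius $R_p=0.84$\,fm and moment $\mu_p$ has a field of at most $2\mu_p/\max(|x|,R_p)^3$. One may then take $\kappa=0.0026>2\mu_B\mu_p/R_p$.

Suppose $\rho<1/11$. We minimise (\ref{basic}) over $\xi$, use $(q+\half\sqrt K)^2\le4q^2+K/3$, and eliminate $\Sigma_2$ by (\ref{trial}). This gives
\begin{equation}
\fl \av T\ge\Sigma-\Delta+\half(1-\delta)\,q^2,\qquad \delta=\frac{8\rho}{1-3\rho},\qquad \Delta=\frac{\rho K}{3(1-3\rho)}+I_1I_2 .
\label{kinetic}
\end{equation}
The self-energy now appears with coefficient exactly one, and the remainder $\Delta$ is of order $\alpha^2$.

Let $f(x)$ be the norm of $\Psi(x)$ in spin and photon space. At each $x$ the operator $Q_j-p_j$ is symmetric on that space. Hence $f\partial_jf=\Re\av{\Psi(x),\i Q_j\Psi(x)}$, which yields the diamagnetic inequality $\int|\nabla f|^2\rmd^3x\le q^2$. It follows that
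\begin{equation}
\fl \av H\ge\Sigma-\Delta-\mu_BB_0+\int\left[\frac{1-\delta}2|\nabla f|^2-\Big(V+\frac\kappa{|x|^2}\Big)f^2\right]\rmd^3x .
\label{scalar}
\end{equation}
Symmetric decreasing rearrangement does not increase $\int|\nabla f|^2$, and it bounds $\int f^2|x-y|^{-\nu}\rmd^3x$, $\nu=1,2$, by the corresponding integral with $y=0$ \cite{Analysis}. We may therefore replace $V$ by $\alpha/|x|$.

Expanding the non-negative integral of $|\nabla f+((1-s)/|x|+\eta)\hat xf|^2$ gives, for real $s$ and $\eta$, the familiar inequality
\begin{equation}
p^2\ge\frac{s(1-s)}{|x|^2}+\frac{2s\eta}{|x|}-\eta^2 .
\label{hardy}
\end{equation}
We choose $s\ge\half$ and $\eta$ such that $(1-\delta)s(1-s)=2\kappa$ and $(1-\delta)s\eta=\alpha$. This proves our first result. \emph{If $\rho<1/11$ and $8\kappa\le1-\delta$, then for every charge distribution $\mu$ and every field obeying (\ref{zeeman}),}
\begin{equation}
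\fl W\le\frac{\alpha^2}{2(1-\delta)s^2}+\Delta+\mu_BB_0,\qquad s=\frac12\left(1+\sqrt{1-\frac{8\kappa}{1-\delta}}\right).
\label{res1}
\end{equation}

All integrals involved are elementary and increase with $\Lambda$. For $\kappa=0.0026$ their values, rounded upwards, are as follows.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$\Lambda$ & $\rho/\ab$ & $K/\ab$ & $I_1I_2/\ab^2$ & $\delta$ & $\Delta$ & bound on $W-\mu_BB_0$\\
\hline
$mc^2$ & 0.9487 & 1.0645 & 0.0176 & 0.01775 & 0.983\,eV & 15.0\,eV\\
$2mc^2$ & 2.3033 & 4.6356 & 0.2985 & 0.04350 & 10.80\,eV & 25.2\,eV\\
\hline
\end{tabular}
\end{center}
The first cutoff is the customary one, and the second is the threshold for pair creation. To reach the first hydrino level of 54.4\,eV, the applied field would have to exceed $6.8\times10^5$\,T and $5.0\times10^5$\,T respectively. A field of 100\,T changes the bounds by less than 0.01\,eV.

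A static electric field of strength at most $E_0$ lowers the energy, measured from the potential at the origin, by at most $eE_0\av{|x|}$. For a state no larger than the Bohr radius and $E_0=10^9$\,V/m this is below 0.06\,eV. Hence laboratory fields cannot support hydrino states.

\section{Hydrinos in the isolated atom \label{isolated}}

For $A_e=0$ the remainder $\Delta$ can be removed to leading order. We do so by comparing the moving electron directly with the electron at rest. Bounding $H_0-u\cdot P$ in order to control $E(P)$ is a standard device for the polaron (cf.\ e.\,g.\ \cite{BS}).

We first show how such a bound limits $W$. Suppose that for some $u_0\ge5\alpha$
\begin{equation}
H_0-u\cdot P\ge\Sigma-\epsilon-\half Mu^2\qquad\mbox{for all } |u|\le u_0 .
\label{boost}
\end{equation}
As $H_0$ and $P$ commute, we may optimise $u$ at each point of their joint spectrum. Using $\half u^2\le u_0^2(1-\sqrt{1-u^2/u_0^2})$ we get
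\[
H_0\ge\Sigma-\epsilon+u_0\Big(\sqrt{P^2+M^2u_0^2}-Mu_0\Big).
\]
The unitary $\rme^{\i P_f\cdot x}$ turns $P$ into $p$ and commutes with $V$.

We treat the square root as Martin and Roy do \cite{MR}. Put $\nu=\alpha/u_0$, and apply (\ref{hardy}) with $s(1-s)=\nu^2$, $s\ge\half$, and $\eta=Mu_0\sqrt{1-s}$. This gives $p^2+M^2u_0^2\ge(\nu/|x|+Mu_0\sqrt s)^2$. The square root is operator monotone, and the resulting inequality can be translated and averaged over $\mu$. Therefore
\begin{equation}
W\le\epsilon+\frac{M\alpha^2}{s(1+\sqrt s)}\le\epsilon+\half M\alpha^2\left(1+1.4\,\frac{\alpha^2}{u_0^2}\right).
\label{coulomb}
\end{equation}
In the last step we used $2/(s(1+\sqrt s))\le s^{-5/4}\le[1-\frac54(1-s)]^{-1}$ and $1-s\le1.044\,\nu^2$, valid for $\nu\le1/5$.

It remains to establish (\ref{boost}). In the rest of this section $\alpha\le1/137$ and $\Lambda\le1$. Then $\sqrt{\ab}\le0.0483$, $\rho\le\ab$, $\sqrt K\le1.04\sqrt{\ab}$ and $I_1I_2\le0.018\,\ab^2$. By rotation invariance it suffices to consider
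\[
L_u=H_0-uP_3,\qquad \cE(u)=\inf{\rm spec}\,L_u,\qquad 0\le u\le1/5 .
\]
We abbreviate $z=2u+1.04\sqrt{\ab}\le0.46$.

We have $P=Q+\tilde P$, where $\tilde P=\int k\,b^*b$ and $|\av{\tilde P_3}|\le\xi^2$. Put $q_u=\|(Q-ue_3)\Psi\|$, so that $q\le q_u+u$. From (\ref{basic}) and $2\sqrt\rho\,\xi q_u\le q_u^2/4+4\rho\xi^2$ we obtain
\begin{equation}
\av{L_u}\ge\Sigma_2-\half u^2+0.78\,\xi^2+\frac{q_u^2}4-\sqrt{\ab}\,z\,\xi .
\label{apriori}
\end{equation}
Thus $\cE$ is finite. As an infimum of affine functions it is concave and continuous. By (\ref{trial}) at $P=ue_3$, it satisfies $\cE(u)\le\Sigma_2+I_1I_2-\half u^2$.

Since $P$ is bounded relative to $H_0$, the space $\cD$ is a core for $L_u$. Choose normalised $\Psi_i\in\cD$ with $(L_u-\cE(u))\Psi_i\to0$. By (\ref{apriori}), the expectation values and norms used below stay bounded. We pass to a subsequence along which they converge, and from now on they denote the limits. Then $0.78\,\xi^2+q_u^2/4\le\sqrt{\ab}\,z\xi+0.018\,\ab z^2$, which implies
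\begin{equation}
\xi\le1.3\sqrt{\ab}\,z,\qquad q_u\le1.2\sqrt{\ab}\,z .
\label{small}
\end{equation}

Together with (\ref{rho}) and (\ref{Gstar}) this gives
\[
\|v\Psi\|\le u+q_u+\sqrt K+(2+\sqrt2)\sqrt\rho\,\xi\le1.1\,z .
\]
Moreover $\av{H_f}^{1/2}\le\xi+\sqrt\rho\le0.08$. Splitting $B$ into its annihilation and creation parts, we find
\[
\|B\Psi\|\le2\Big(\av{H_f}\int g^2\omega\Big)^{1/2}+\Big(\int g^2\omega^2\Big)^{1/2}\le0.84\sqrt{\ab}\le z .
\]
Finally, $\rme^{-\i tx_3}L_u\rme^{\i tx_3}=L_u+t(v_3-u)+\half t^2\ge\cE(u)$ for all real $t$. This forces $\av{v_3}=u$.

Next we compute the momentum $\av{P_3}=u-2\,\Re\av{G_3}+\av{\tilde P_3}$. For this we use the equation of motion of the field,
\[
[c,H_0]=\Omega\,b-\sum_jv_j\,(k_jb-\Gamma_j^*).
\]
The operator $X=\int\Gamma_3c/\Omega$ commutes with $P$ and satisfies
\begin{eqnarray}
[X,L_u]=G_3+\sum_j\left(v_j\int\frac{\Gamma_3\Gamma_j^*}\Omega-v_jU_j+B_jU'_j\right),\label{ehrenfest}\\
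U_j=\int\frac{k_j\Gamma_3}\Omega\,b,\qquad U'_j=\int\frac{[\Gamma_3,\sigma_j]}{2\Omega}\,b .\nonumber
\end{eqnarray}
In $U'_j$ we replaced $c$ by $b$, as (\ref{parity}) permits.

To make $X$ well defined we first restrict all integrals in $X$ and (\ref{ehrenfest}) to $\omega>\omega_0$. Then $X\Psi_i$ and $X^*\Psi_i$ are bounded, so $\av{[X,L_u]}=0$ in the limit. By (\ref{schwarz}) the omitted part of $G_3$ contributes $O(\sqrt{\omega_0})$, and we let $\omega_0\to0$ afterwards.

By (\ref{average}), the Hermitian part of the spin matrix $\int\Gamma_3\Gamma_j^*/\Omega$ is $\half m_1\delta_{3j}$, where
\[
m_1=\frac{8\ab}3\int_0^\Lambda\frac{1+r^2}{2+\omega}\,\rmd\omega\le1.13\,\ab .
\]
This agrees with the first-order mass correction found in \cite{HS}. The anti-Hermitian part commutes with $v_j$ and drops out of the real part of (\ref{ehrenfest}). For the other terms we use (\ref{schwarz}), $r\le1/3$ and $\sum_j[S,\sigma_j][S,\sigma_j]^*=8$:
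\begin{eqnarray*}
\|U\Psi\|^2\le\frac{2\ab}3\,\xi^2\int_0^1\frac{4(1+r^2)}{(2+\omega)^2}\,\rmd\omega\le0.5\,\ab\,\xi^2,\\
\|U'\Psi\|^2\le\frac{4\ab}3\,\xi^2\int_0^1\frac{4\,\rmd\omega}{(2+\omega)^4}\le0.16\,\ab\,\xi^2 .
\end{eqnarray*}
Collecting terms and using (\ref{small}),
\begin{equation}
\fl \av{P_3}\le(1+m_1)u+\xi^2+2\|v\Psi\|\|U\Psi\|+2\|B\Psi\|\|U'\Psi\|\le(1+1.13\,\ab)\,u+4.8\,\ab z^2 .
\label{momentum}
\end{equation}

Testing $L_{u'}$ with the $\Psi_i$ gives $\cE(u')\le\cE(u)-(u'-u)\av{P_3}$. Hence $\cE'(u)=-\av{P_3}$ wherever the derivative exists. We integrate (\ref{momentum}) from $\cE(0)=\Sigma$, using $\int_0^uz^2\rmd u\le0.37u^2+1.09\,\ab u$, and find
\[
\cE(u)\ge\Sigma-\half(1+4.7\,\ab)\,u^2-5.3\,\ab^2u .
\]
Since $2u\le u^2/\alpha+\alpha$, equation (\ref{boost}) holds with $u_0=1/5$, $M=1+6.4\,\ab$ and $\epsilon=0.85\,\ab\alpha^2$. Equation (\ref{coulomb}) now gives $W\le\half\alpha^2(1+9\ab)$.

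We have proved our second result. \emph{For $A_e=0$, $\alpha\le1/137$, $\Lambda\le1$ and every charge distribution,}
\begin{equation}
W\le\half\alpha^2\,(1+3\alpha).
\label{res2}
\end{equation}
For a point nucleus, Griesemer, Lieb and Loss \cite{GLL} showed that $W\ge\half\alpha^2$. The binding energy is thus confined to $13.60\,{\rm eV}<W<13.91\,{\rm eV}$. The order of the error in (\ref{res2}) cannot be improved, because the true correction is of order $\alpha^3$ \cite{BV}.

\section{Hydrinos at arbitrary coupling and cutoff \label{all}}

One might still suspect that a large cutoff makes the dressed electron heavy enough to bind deeply. For a spinless electron, $H_0=\half(p+A)^2+H_f$, we can answer this with no smallness assumption. In this section $\Sigma$, $E(P)$ and $W$ refer to that model, and $\Sigma\ge0$.

Path integrals were applied to the effective mass of the polaron by Spohn \cite{Spohn}. Polzer \cite{Polzer} has bounded the energy--momentum relation of polaron models from below in terms of the vacuum overlap and a spectral gap. Here there is no gap. We shall instead give the paths an imaginary drift and estimate the modulus of their weight.

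Let $\eta(k)$ be a transverse vector field with $\eta(-k)=\overline{\eta(k)}$ and $g_0\eta\in L^2$, and let $A(\eta)=\int g_0\,(\eps\cdot\bar\eta\,a+\eps\cdot\eta\,a^*)$. The vectors
\[
\Psi=f(x)\,\rme^{\i A(\eta)}|0\rangle,\qquad 0\le f\in C_c^\infty,
\]
span a dense subspace. For two such vectors, the Feynman--Kac formula of the model \cite{Hir97,Matte} reads, after the Gaussian integration over the field,
\begin{equation}
\av{\Psi',\rme^{-tH_0}\Psi''}=\int\rmd^3x\;{\mathbb E}^x\left[f'(q_0)\,f''(q_t)\,\rme^{-{\cal S}}\right].
\label{FK}
\end{equation}
Here $q_s$ is Brownian motion started at $x$, and
\begin{eqnarray*}
{\cal S}=\int\frac{|J|^2}{1+\tau^2}\,\rmd\Xi,\qquad \rmd\Xi=\frac{g_0^2}{\omega}\,\rmd^3k\,\frac{\rmd k_0}{2\pi},\qquad \tau=\frac{k_0}\omega,\\
J(k,k_0)=\chi\,\Pi\int_0^t\rme^{\i(k_0s-k\cdot q_s)}\rmd q_s+\rme^{\i k_0t}\eta''-\eta' ,
\end{eqnarray*}
where $\Pi$ projects onto the plane orthogonal to $k$. By transversality the It\^o and Stratonovich integrals coincide. By the It\^o isometry, ${\cal S}$ is almost surely finite. We write $J_1$ and ${\cal S}_0$ for $J$ and ${\cal S}$ in the case $\Psi'=\Psi''=\Psi$.

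For real $\zeta$, the translation $\rme^{-\i t\zeta P_3}$ replaces $f(x)$ by $f(x-t\zeta e_3)$ and $\eta$ by $\rme^{-\i t\zeta k_3}\eta$. We insert the translated vector as $\Psi''$ in (\ref{FK}) and substitute $q_s\to q_s+\zeta se_3$ by the Cameron--Martin formula. The current becomes $(J_1+\zeta J_2)(k,k_0-\zeta k_3)$, where
\[
J_2=\chi\,\Pi e_3\int_0^t\rme^{\i(k_0s-k\cdot q_s)}\rmd s .
\]
After a shift of $k_0$ we obtain
\begin{eqnarray}
\fl \av{\Psi,\rme^{-tH_0}\rme^{-\i t\zeta P_3}\Psi}=\int\rmd^3x\;{\mathbb E}^x\left[f(q_0)f(q_t)\,\rme^{-\zeta e_3\cdot(q_t-q_0)-\zeta^2t/2-{\cal S}_\zeta}\right],\label{drift}\\
\fl {\cal S}_\zeta=\int C\left(|J_1|^2+2\zeta\,\Re\bar J_1\cdot J_2+\zeta^2|J_2|^2\right)\rmd\Xi,\qquad C=\frac1{1+(\tau+\zeta\hat k_3)^2}.\nonumber
\end{eqnarray}
Plancherel's theorem in $k_0$ shows that, for every path,
\begin{equation}
\int|J_2|^2\rmd\Xi=\half\,m_{\rm el}\,t,\qquad m_{\rm el}=\frac43\,\ab\Lambda .
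\label{plancherel}
\end{equation}
The constant $m_{\rm el}$ is the classical electromagnetic mass.

Let $\zeta$ range over a compact subset of the strip $|\Im\zeta|<1$. Then $|C|$ and $\Re C$ are both bounded above and below by positive multiples of $1/(1+\tau^2)$. Hence ${\cal S}_\zeta$ is analytic in $\zeta$. By Schwarz's inequality and (\ref{plancherel}), $\Re{\cal S}_\zeta$ has a lower bound that is independent of the path. Since $f$ has compact support, the right side of (\ref{drift}) is analytic in the strip.

The left side of (\ref{drift}) is the Fourier transform of a finite positive measure. If such a transform extends analytically to a strip around the real axis, then its defining integral converges in that strip and equals the extension \cite[Theorem~7.1.1]{Lukacs}. We may therefore set $\zeta=\i u$ with $0<u\le1/3$. The left side becomes $\av{\Psi,\rme^{-t(H_0-uP_3)}\Psi}$.

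We now bound $\Re{\cal S}_{\i u}$ from below. Put $y=1+\tau^2$, $\theta=u\hat k_3$ and $\lambda=1/((1+u^2)y)$. Then $1/C=d_1+\i d_2$ with $d_1=y-\theta^2$ and $d_2=2\tau\theta$, and $1-\lambda d_1=\lambda(u^2y+\theta^2)>0$. Because $\theta^2\le u^2\le1/9$,
\begin{eqnarray*}
\ell&:=&d_1-\frac{\lambda d_2^2}{1-\lambda d_1}=y-\theta^2-\frac{4(y-1)\theta^2}{u^2y+\theta^2}\\
&\ge&(y+1)+\frac8{y+1}-5-\frac19\ \ge\ 4\sqrt2-5-\frac19\ >\ \frac12 .
\end{eqnarray*}
A direct calculation gives
\[
\Re C-\lambda=|C|^2(1-\lambda d_1)\,\ell>0,\qquad \Re C+\frac{(\Im C)^2}{\Re C-\lambda}=\frac1\ell<2 .
\]
The real part of the integrand of ${\cal S}_{\i u}$ is thus at least
\[
(\Re C)\,|J_1|^2-2u\,|\Im C|\,|J_1||J_2|-u^2(\Re C)\,|J_2|^2\ge\lambda|J_1|^2-2u^2|J_2|^2 .
\]
With (\ref{plancherel}) we conclude that, for almost every path,
\begin{equation}
\Re{\cal S}_{\i u}\ge\frac{{\cal S}_0}{1+u^2}-m_{\rm el}u^2t .
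\label{action}
\end{equation}

The positive measure $f(q_0)f(q_t)\,\rmd^3x\,\rmd{\mathbb P}^x$ has total mass at most $\|f\|^2$. By (\ref{FK}), the integral of $\rme^{-{\cal S}_0}$ with respect to it is at most $\|f\|^2\rme^{-t\Sigma}$. H\"older's inequality, (\ref{drift}) and (\ref{action}) therefore give
\[
\av{\Psi,\rme^{-t(H_0-uP_3)}\Psi}\le\|f\|^2\exp\left[-t\left(\frac{\Sigma}{1+u^2}-\half u^2-m_{\rm el}u^2\right)\right]
\]
for all $t>0$. The spectral measure of $H_0-uP_3$ in $\Psi$ has no weight below the number in round brackets. The vectors $\Psi$ span a dense subspace, so this number bounds the whole spectrum from below.

Using $1/(1+u^2)\ge1-u^2$ and rotation invariance, we reach our third result. \emph{For a spinless electron, all $\alpha>0$, all $\Lambda>0$ and all $|u|\le1/3$,}
\begin{equation}
H_0-u\cdot P\ge\Sigma-\half Mu^2,\qquad M=1+\frac{8\alpha\Lambda}{3\pi}+2\Sigma .
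\label{res3}
\end{equation}

The function $E(P)$ is continuous, and $E(0)=\Sigma$ \cite{Hir07}. Choosing $u=P/M$ gives
\begin{equation}
E(P)-E(0)\ge\frac{P^2}{2M}\qquad\mbox{for } |P|\le M/3 .
\end{equation}
The effective mass, defined by either the upper or the lower limit of $P^2/[2(E(P)-E(0))]$ at $P=0$, is therefore always finite and obeys $m_{\rm eff}\le M$. At fixed $\alpha$ and large $\Lambda$ one has $\Sigma\le{\rm const}\times\Lambda^{12/7}$ \cite{LL99}. Combining this with Futakuchi's lower bound \cite{Fut}, we get
\[
\Lambda^{8/7-o(1)}\le m_{\rm eff}\le{\rm const}\times\Lambda^{12/7}.
\]
This supplies the upper bound asked for in \cite{Fut}. We do not determine the true exponent.

For the atom we apply (\ref{coulomb}) with $\epsilon=0$ and $u_0=1/3$. The photon vacuum as a trial state gives $\Sigma\le\half\ab\Lambda^2$. Thus, for $\alpha\le1/15$ and every $\Lambda$,
\begin{equation}
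W\le\half\alpha^2\left(1+\frac{8\alpha\Lambda}{3\pi}+\frac{\alpha\Lambda^2}{\pi}\right)(1+12.6\,\alpha^2).
\label{res3W}
\end{equation}
In (\ref{FK}), the potential $V$ inserts a positive factor and $A_e$ only a phase \cite{Hir97,Matte}. Taking the modulus shows that $A_e$ cannot lower the bottom of the spectrum, so (\ref{res3W}) holds in every static magnetic field.

The bound is below 13.74\,eV for $\Lambda\le mc^2$. It stays below 54.4\,eV for all $\Lambda\le34\,mc^2\approx17$\,MeV, far beyond the range in which a non-relativistic electron is a reasonable description.

\section{Conclusion \label{conc}}

We have examined whether the quantised radiation field, alone or together with static fields, can produce the deeply bound states that the Schr\"odinger equation lacks. Within non-relativistic quantum electrodynamics, with a cutoff up to the pair threshold and fields of laboratory strength, it cannot. For $\Lambda\le mc^2$ the radiation field adds at most 0.3\,eV to the binding energy of the isolated atom, whereas the first hydrino would require 40.8\,eV. Even with the magnetic moment of the proton included, an applied field would have to be several hundred thousand tesla before that level could be reached. For a spinless electron the exclusion extends to much larger cutoffs, and the effective mass is finite at every coupling.

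The possibility left open in \cite{Rathke} is thereby excluded in this model. Our proofs do not cover a dynamical nucleus, further electrons, pair creation or, for an electron with spin, cutoffs well above $2mc^2$. We have also not analysed the experiments. Our results imply that an explanation of them in terms of hydrinos would require physics outside the standard low-energy theory of an electron and its radiation field.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Rathke} Rathke A 2005 A critical analysis of the hydrino model {\it New J. Phys.} {\bf 7} 127
\bibitem{Naudts} Naudts J 2005 On the hydrino state of the relativistic hydrogen atom, arXiv:physics/0507193
\bibitem{Dombey} Dombey N 2006 The hydrino and other unlikely states, arXiv:physics/0608095
\bibitem{AQ} Ammari H and Qiu J 2026 The concentration conjecture for Dirac--Coulomb operators, arXiv:2610.28193
\bibitem{ELS} Esteban M J, Lewin M and S\'er\'e \'E 2020 Dirac--Coulomb operators with general charge distribution II, arXiv:2003.04051
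\bibitem{LL02} Lieb E H and Loss M 2002 A bound on binding energies and mass renormalization in models of quantum electrodynamics {\it J. Stat. Phys.} {\bf 108} 1057
\bibitem{HS} Hainzl C and Seiringer R 2002 Mass renormalization and energy level shift in non-relativistic QED {\it Adv. Theor. Math. Phys.} {\bf 6} 847
\bibitem{BCVV} Barbaroux J-M, Chen T, Vougalter V and Vugalter S 2009 Quantitative estimates on the hydrogen ground state energy in non-relativistic QED, arXiv:0903.1854
\bibitem{BV} Barbaroux J-M and Vugalter S 2013 Quantitative estimates on the binding energy for hydrogen in non-relativistic QED II: the spin case, arXiv:1306.4464
\bibitem{BCFS} Bach V, Chen T, Fr\"ohlich J and Sigal I M 2007 {\it J. Funct. Anal.} {\bf 243} 426
\bibitem{Chen} Chen T 2008 {\it J. Funct. Anal.} {\bf 254} 2555
\bibitem{Fut} Futakuchi S 2026 The effective mass of the Pauli--Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization, arXiv:2610.34125
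\bibitem{Hir02} Hiroshima F 2002 {\it Ann. Henri Poincar\'e} {\bf 3} 171
\bibitem{HH} Hasler D and Herbst I 2007 On the self-adjointness and domain of Pauli--Fierz type Hamiltonians, arXiv:0707.1713
\bibitem{Analysis} Lieb E H and Loss M 2001 {\it Analysis} 2nd edn (Providence, RI: American Mathematical Society) Theorem 3.4 and Lemma 7.17
\bibitem{BS} Brooks M and Seiringer R 2024 The Fr\"ohlich polaron at strong coupling: part II {\it Publ. Math. IH\'ES} {\bf 140} 271
\bibitem{MR} Martin A and Roy S M 1989 {\it Phys. Lett.} B {\bf 233} 407
\bibitem{GLL} Griesemer M, Lieb E H and Loss M 2001 {\it Invent. Math.} {\bf 145} 557
\bibitem{Spohn} Spohn H 1987 {\it Ann. Phys.} {\bf 175} 278
\bibitem{Polzer} Polzer S 2026 Lower bound on the energy-momentum relation of the polaron, arXiv:2607.05286
\bibitem{Hir97} Hiroshima F 1997 {\it Rev. Math. Phys.} {\bf 9} 489
\bibitem{Matte} Matte O 2019 Feynman--Kac formulas for Dirichlet--Pauli--Fierz operators with singular coefficients, arXiv:1906.07616
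\bibitem{Lukacs} Lukacs E 1970 {\it Characteristic Functions} 2nd edn (London: Griffin)
\bibitem{Hir07} Hiroshima F 2007 {\it J. Funct. Anal.} {\bf 252} 314
\bibitem{LL99} Lieb E H and Loss M 1999 Self-energy of electrons in non-perturbative QED, arXiv:math-ph/9908020
\end{thebibliography}

\end{document}
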